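# A short proof of the $q$-shuffle relations for multiple Eisenstein series of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang, Chen, Huang and Tsui proved that multiple Eisenstein series of every rank over $\mathbb F_q[\theta]$ satisfy the $q$-shuffle relations of Thakur's multiple zeta values. We give a short, self-contained proof. Once the degrees of all coordinates are bounded, the order of summation comes from a single complete flag of finite $\mathbb F_q$-vector spaces. The relations hold exactly for these finite sums, by induction on the dimension. The proof treats all ranks at once and does not assume the rank one case. As a by-product, we recover the associativity of the $q$-shuffle product.

## 1. Introduction

### 1.1. The theorem

Let $q$ be a power of a prime $p$. Put $A=\mathbb F_q[\theta]$ and $K_\infty=\mathbb F_q((1/\theta))$, with $|\theta|=q$. Let $\mathbb C_\infty$ be the completion of an algebraic closure of $K_\infty$.

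Let $\mathcal R$ be the $\mathbb F_p$-vector space whose basis is the set of words in the letters $x_1,x_2,\dots$, including the empty word $1$. The *$q$-shuffle product* is the bilinear product $*$ on $\mathcal R$ defined by $1*w=w*1=w$ and, for words $u,v$,

$$
\begin{aligned}
(x_au)*(x_bv)={}&x_a\bigl(u*(x_bv)\bigr)+x_b\bigl((x_au)*v\bigr)+x_{a+b}(u*v)\\
&+{\sum}'\,\Delta^{i,j}_{a,b}\;x_i\bigl((u*v)*x_j\bigr).
\end{aligned}\tag{1}
$$

Throughout, $\sum'$ runs over the integers $i,j\ge1$ with $i+j=a+b$ and $(q-1)\mid j$, and

$$
\Delta^{i,j}_{a,b}=(-1)^{a-1}\binom{j-1}{a-1}+(-1)^{b-1}\binom{j-1}{b-1}\in\mathbb F_p .
$$

Formula (1) is a recursion on the total weight, where $x_{a_1}\cdots x_{a_m}$ has weight $a_1+\dots+a_m$. We do not assume that $*$ is associative. We call an $\mathbb F_p$-linear map $Z$ from $\mathcal R$ to a commutative $\mathbb F_p$-algebra *multiplicative* if $Z(1)=1$ and $Z(u*v)=Z(u)Z(v)$ for all $u,v\in\mathcal R$.

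For $r\ge1$, the Drinfeld symmetric space $\Omega^r$ is the set of $\mathbf z=(z_1,\dots,z_r)\in\mathbb C_\infty^r$ with $z_r=1$ whose entries are linearly independent over $K_\infty$. Put $\Lambda=Az_1+\dots+Az_r$. For a nonzero $\lambda=f_1z_1+\dots+f_rz_r\in\Lambda$, let $\ell(\lambda)$ be the least index $\ell$ with $f_\ell\neq0$, and put $\deg\lambda=\deg f_{\ell(\lambda)}$. Write $\lambda\succ0$ if $f_{\ell(\lambda)}$ is monic. For $\lambda,\mu\succ0$, write $\lambda\succ\mu$ if

$$
\ell(\lambda)<\ell(\mu),\qquad\text{or}\qquad \ell(\lambda)=\ell(\mu)\ \text{ and }\ \deg\lambda>\deg\mu .
$$

The *multiple Eisenstein series* of rank $r$ [2, Definitions 1.3 and 1.4] are

$$
E_r(a_1,\dots,a_m;\mathbf z)=\sum_{\substack{\lambda_1,\dots,\lambda_m\in\Lambda\\ \lambda_1\succ\dots\succ\lambda_m\succ0}}\frac1{\lambda_1^{a_1}\cdots\lambda_m^{a_m}}\qquad(a_1,\dots,a_m\ge1).\tag{2}
$$

For $r=1$ they are Thakur's multiple zeta values. Let $\mathcal O(\Omega^r)$ denote the algebra of rigid analytic functions on $\Omega^r$.

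**Theorem** (Chang–Chen–Huang–Tsui [2, Theorem 1.6]). *For every $r\ge1$, the series (2) converge to elements of $\mathcal O(\Omega^r)$, and the $\mathbb F_p$-linear map*

$$
\widehat E_r:\mathcal R\to\mathcal O(\Omega^r),\qquad 1\mapsto1,\qquad x_{a_1}\cdots x_{a_m}\mapsto E_r(a_1,\dots,a_m;\mathbf z),
$$

*is multiplicative, that is, an $\mathbb F_p$-algebra homomorphism.*

### 1.2. Previous work

In rank one, Thakur [12] proved that product relations with coefficients in $\mathbb F_p$ exist. H.-J. Chen [5] found the coefficients $\Delta^{i,j}_{a,b}$ by partial fractions. Yamamoto proposed the recursion (1), and Shi [11, Theorem 3.1.4] proved the case $r=1$ of the theorem. In rank two, Chen [6] treated the product of two series of depth one.

The only previous proof for all ranks that I know is that of [2], whose result is quoted in the sequels [3, 4]. It is an induction on the rank, with Shi's theorem as the base case. The inductive step has four parts:

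- expanding $E_r$ in terms of $E_{r-1}$ and multiple Goss sums;
- proving a product formula for Goss power sums;
- building an auxiliary algebra $\mathcal E$ on two alphabets and showing, by induction on depth, that it maps homomorphically to $\mathcal O(\Omega^r)$;
- showing, by a second induction on depth, that $\mathcal R$ maps homomorphically to the quotient of $\mathcal E$ by its associator ideal.

The rank one argument is also known to extend to other sums indexed by monic polynomials. Pellarin [10, §9] proves a harmonic product formula for certain $A$-periodic multiple sums. Tsui [13, §3.2] carries out Shi's approach in an abstract setting, which covers $\mathbb F_q$-linear deformations of Thakur's sums defined by the Carlitz module.

### 1.3. What is new

The contribution of this note is a new proof of the theorem. Its main point is that **bounding the degrees of all $r$ coordinates at once turns (2) into a finite sum of the same shape as in rank one**. The basis $1,\theta,\theta^2,\dots$ is simply replaced by another list of $\mathbb F_q$-linearly independent elements. This removes the induction on the rank, the Goss polynomials and Goss sums, the algebra $\mathcal E$, and its associator ideal.

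The finite identity that remains, Proposition 2, is Shi's theorem for an arbitrary ordered basis. It is close to the abstract versions just mentioned, and I claim no priority for its statement. We prove it from scratch by adjoining one basis vector at a time, so that no induction on depth is needed either.

Several ingredients are borrowed. Partial fractions followed by averaging over $\mathbb F_q^\times$ is Chen's idea [5]. Packaging partial fractions into generating series is standard for classical double zeta values, as in [7]. Induction on the upper summation limit is a familiar way to verify the classical harmonic product [8].

The whole proof is in Section 2. It uses no result from the works above.

## 2. Proof of the theorem

Let $F$ be a field containing $\mathbb F_q$, and let $e_1,\dots,e_N\in F$ be linearly independent over $\mathbb F_q$. Put $V_0=\{0\}$ and, for $1\le n\le N$,

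$$
V_n=\mathbb F_qe_1+\dots+\mathbb F_qe_n,\qquad M_n=e_n+V_{n-1},\qquad s_n(a)=\sum_{\mu\in M_n}\mu^{-a}.
$$

For $0\le n\le N$, define an $\mathbb F_p$-linear map $Z_n:\mathcal R\to F$ by $Z_n(1)=1$ and

$$
Z_n(x_{a_1}\cdots x_{a_m})=\sum_{n\ge n_1>\dots>n_m\ge1}s_{n_1}(a_1)\cdots s_{n_m}(a_m).
$$

Separating the terms with $n_1=n$ gives, for $n\ge1$,

$$
Z_n(x_aw)=Z_{n-1}(x_aw)+s_n(a)\,Z_{n-1}(w)\qquad(w\in\mathcal R).\tag{3}
$$

### Step 1. Chen's formula for a coset

**Lemma 1.** *For $1\le n\le N$ and $a,b\ge1$,*

$$
s_n(a)s_n(b)=s_n(a+b)+{\sum}'\,\Delta^{i,j}_{a,b}\,s_n(i)\,Z_{n-1}(x_j).
$$

*Proof.* Consider the following rational functions and their expansions at $0$:

$$
\varphi(X)=\sum_{\mu\in M_n}\frac1{\mu-X}=\sum_{i\ge1}s_n(i)X^{i-1},
$$

$$
\psi(T)=\sum_{0\ne\lambda\in V_{n-1}}\frac1{T-\lambda}=\sum_{\substack{j\ge1\\ (q-1)\mid j}}Z_{n-1}(x_j)\,T^{j-1}.
$$

To check the second expansion, note that the coefficient of $T^{j-1}$ is $-\sum_{\lambda\neq0}\lambda^{-j}$. Each nonzero $\lambda\in V_{n-1}$ is uniquely $\varepsilon\mu$ with $\varepsilon\in\mathbb F_q^\times$ and $\mu\in M_1\sqcup\dots\sqcup M_{n-1}$. The sum $\sum_\varepsilon\varepsilon^{-j}$ is $-1$ if $(q-1)\mid j$, and $0$ otherwise.

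Now expand $\varphi(X)\varphi(Y)$ as a sum over $\mu,\nu\in M_n$. For $\mu\ne\nu$, use

$$
\frac1{(\mu-X)(\nu-Y)}=\Bigl(\frac1{\mu-X}-\frac1{\nu-Y}\Bigr)\frac1{(X-Y)-(\mu-\nu)}.
$$

When either of $\mu,\nu$ is fixed and the other runs through the rest of $M_n$, the difference $\mu-\nu$ runs once through $V_{n-1}\setminus\{0\}$. Hence, in $F[[X,Y]]$,

$$
\varphi(X)\varphi(Y)=\sum_{\mu\in M_n}\frac1{(\mu-X)(\mu-Y)}+\bigl(\varphi(X)-\varphi(Y)\bigr)\,\psi(X-Y).
$$

Compare the coefficients of $X^{a-1}Y^{b-1}$. The left side gives $s_n(a)s_n(b)$, and the first sum on the right gives $s_n(a+b)$. In the last term, $s_n(i)Z_{n-1}(x_j)$ is multiplied by $(X^{i-1}-Y^{i-1})(X-Y)^{j-1}$. This homogeneous polynomial contributes only when $i+j=a+b$, and its coefficient is then

$$
(-1)^{b-1}\binom{j-1}{b-1}-(-1)^{j-a}\binom{j-1}{a-1}.
$$

This equals $\Delta^{i,j}_{a,b}$, because $(-1)^j=1$ in $\mathbb F_q$ when $(q-1)\mid j$. ∎

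### Step 2. Adjoining one basis vector

**Proposition 2.** *The map $Z_n$ is multiplicative for every $0\le n\le N$.*

*Proof.* We use induction on $n$. By bilinearity, and since $Z_n(1)=1$, it suffices to consider two nonempty words $x_au$ and $x_bv$.

The map $Z_0$ vanishes on nonempty words, and the right side of (1) contains only nonempty words. This settles $n=0$.

Let $n\ge1$, and write $Z=Z_{n-1}$ and $s=s_n$. Applying (3) to each term on the right side of (1) gives

$$
\begin{aligned}
Z_n\bigl((x_au)*(x_bv)\bigr)={}&Z\bigl((x_au)*(x_bv)\bigr)+s(a)Z\bigl(u*(x_bv)\bigr)+s(b)Z\bigl((x_au)*v\bigr)\\
&+s(a+b)Z(u*v)+{\sum}'\,\Delta^{i,j}_{a,b}\,s(i)\,Z\bigl((u*v)*x_j\bigr).
\end{aligned}
$$

By induction, $Z$ is multiplicative on all of $\mathcal R$. So the right side equals

$$
\begin{aligned}
&Z(x_au)Z(x_bv)+s(a)Z(u)Z(x_bv)+s(b)Z(x_au)Z(v)\\
&\qquad+\Bigl[s(a+b)+{\sum}'\,\Delta^{i,j}_{a,b}\,s(i)Z(x_j)\Bigr]Z(u)Z(v).
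\end{aligned}
$$

The bracket is $s(a)s(b)$ by Lemma 1. The expression therefore factors as

$$
\bigl(Z(x_au)+s(a)Z(u)\bigr)\bigl(Z(x_bv)+s(b)Z(v)\bigr),
$$

which is $Z_n(x_au)\,Z_n(x_bv)$ by (3). ∎

### Step 3. Truncating the lattice

Fix $\mathbf z\in\Omega^r$ and $d\ge1$. Take $F=\mathbb C_\infty$ and $N=rd$, and let $e_1,\dots,e_{N}$ be the list

$$
z_r,\ \theta z_r,\ \dots,\ \theta^{d-1}z_r,\quad z_{r-1},\ \dots,\ \theta^{d-1}z_{r-1},\quad\dots,\quad z_1,\ \dots,\ \theta^{d-1}z_1 .
$$

This is an $\mathbb F_q$-basis of

$$
\Lambda_d=\{f_1z_1+\dots+f_rz_r\in\Lambda:\ \deg f_1,\dots,\deg f_r<d\}.
$$

If $e_n=\theta^kz_\ell$, then

$$
M_n=\{\lambda\in\Lambda_d:\ \lambda\succ0,\ \ \ell(\lambda)=\ell,\ \ \deg\lambda=k\}.
$$

Thus the sets $M_n$ partition $\{\lambda\in\Lambda_d:\lambda\succ0\}$. For $\lambda\in M_n$ and $\mu\in M_{n'}$, we have $\lambda\succ\mu$ exactly when $n>n'$. Consequently

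$$
Z_{rd}(x_{a_1}\cdots x_{a_m})=\sum_{\substack{\lambda_1,\dots,\lambda_m\in\Lambda_d\\ \lambda_1\succ\dots\succ\lambda_m\succ0}}\frac1{\lambda_1^{a_1}\cdots\lambda_m^{a_m}}.\tag{4}
$$

By Proposition 2, these partial sums of (2) satisfy

$$
Z_{rd}(u*v)=Z_{rd}(u)\,Z_{rd}(v)\qquad(u,v\in\mathcal R).\tag{5}
$$

It remains to let $d\to\infty$, using the standard estimate for Eisenstein series. The function $\mathbf y\mapsto|y_1z_1+\dots+y_rz_r|$ is a norm on $K_\infty^r$, so it is equivalent to the maximum norm $\|\mathbf y\|$. Hence there is a constant $c>0$ with

$$
|y_1z_1+\dots+y_rz_r|\ge c\,\|\mathbf y\|\qquad\text{for all }\mathbf y\in K_\infty^r.\tag{6}
$$

This gives $|\lambda|\ge c$ on $\Lambda\setminus\{0\}$ and $|\lambda|\ge cq^d$ on $\Lambda\setminus\Lambda_d$. Every term of (2) that is missing from the finite sum (4) therefore has absolute value at most

$$
c^{-(a_1+\dots+a_m)}\,q^{-d}.
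$$

By the ultrametric inequality, (2) converges in any order, and it differs from (4) by at most this bound.

The standard admissible affinoid covering of $\Omega^r$ [1, §3] consists of the sets $\Omega^r_h$, for $h\ge1$, on which (6) holds with $c=q^{-h}\|\mathbf z\|$. Since $\|\mathbf z\|\ge1$, we may use $c=q^{-h}$ on all of $\Omega^r_h$. So on each $\Omega^r_h$, the series (2) is the uniform limit of the rational functions (4), which have no poles on $\Omega^r$. It is therefore rigid analytic.

Finally, $u*v$ is a finite linear combination of words that does not depend on $d$. Letting $d\to\infty$ in (5) gives

$$
\widehat E_r(u*v)=\widehat E_r(u)\,\widehat E_r(v)
$$

at every $\mathbf z\in\Omega^r$. This proves the theorem. ∎

## 3. Complements

Nothing in this section is needed for the theorem.

### 3.1. Why one alphabet suffices

Let $r\ge2$, and take $e_n=\theta^kz_1$ in Step 3. In the notation of [2], as $d\to\infty$,

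$$
s_n(a)\to G_r^{=k}(a;\mathbf z),\qquad Z_{n-1}(x_j)\to E_{r-1}(j;\mathbf z')+\sum_{0\le k'<k}G_r^{=k'}(j;\mathbf z).
$$

So Lemma 1 yields [2, Proposition 2.5] in the limit, and the two correction sums in that proposition come from the two parts of $Z_{n-1}(x_j)$. In [2], these parts are recorded by different letters $x_j$ and $y_j$, and must later be recombined. We never separate them.

### 3.2. Associativity

Shi conjectured that $*$ is associative [11, Conjecture 3.2.2]. Proofs appear in [9], through a study of the coefficients $\Delta^{i,j}_{a,b}$, and in [3], through expansions at infinity of Eisenstein series of varying rank. We follow the strategy of [3], which is to embed $\mathcal R$ in an associative algebra. Proposition 2 lets us do this with rational functions.

**Corollary 3.** *The product $*$ is associative.*

*Proof.* Take $e_n=t_n$, where $t_1,t_2,\dots$ are independent variables over $\mathbb F_q$. This defines $Z_n$ for every $n\ge0$. By Proposition 2, every $Z_n$ vanishes on $(u*v)*w-u*(v*w)$. It therefore suffices to show that $I=\bigcap_{n\ge0}\ker Z_n$ is zero.

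Suppose not, and choose a nonzero $P\in I$ whose longest word is as short as possible. Since $Z_0(P)=0$, we can write $P$ as a finite sum $\sum_ax_aP_a$ with $P_a\in\mathcal R$. By (3),

$$
\sum_as_n(a)\,Z_{n-1}(P_a)=0\qquad\text{for all }n\ge1 .
$$

The coefficients $Z_{n-1}(P_a)$ lie in $\mathbb F_q(t_1,\dots,t_{n-1})$. As a rational function of $t_n$ over this field, $s_n(a)=\sum_{\lambda\in V_{n-1}}(t_n+\lambda)^{-a}$ has a pole of order exactly $a$ at $t_n=0$. So $s_n(1),s_n(2),\dots$ are linearly independent over this field, and $Z_{n-1}(P_a)=0$ for all $n$ and $a$.

Thus every $P_a$ lies in $I$. By minimality every $P_a$ is zero, so $P=0$, a contradiction. ∎

## References

1. D. Basson, F. Breuer and R. Pink, *Drinfeld modular forms of arbitrary rank*, Mem. Amer. Math. Soc. **304** (2024).
2. T.-W. Chang, S.-Y. Chen, F.-J. Huang and H.-C. Tsui, *On $q$-shuffle relations for multiple Eisenstein series of arbitrary rank in positive characteristic*, arXiv:2504.18879 (2025).
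3. T.-W. Chang, S.-Y. Chen, F.-J. Huang and H.-C. Tsui, *Algebra structures of multiple Eisenstein series in positive characteristic*, arXiv:2603.10376 (2026).
4. C.-Y. Chang, S.-Y. Chen, F.-J. Huang and H.-C. Tsui, *On multiple Eisenstein series in positive characteristic: direct sum result*, arXiv:2609.18777 (2026).
5. H.-J. Chen, *On shuffle of double zeta values over $\mathbb F_q[t]$*, J. Number Theory **148** (2015), 153–163.
6. H.-J. Chen, *On shuffle of double Eisenstein series in positive characteristic*, J. Théor. Nombres Bordeaux **29** (2017), 815–825.
7. H. Gangl, M. Kaneko and D. Zagier, *Double zeta values and modular forms*, in: Automorphic Forms and Zeta Functions, World Scientific, 2006, 71–106.
8. M. E. Hoffman, *The algebra of multiple harmonic series*, J. Algebra **194** (1997), 477–495.
9. B.-H. Im, H. Kim, K. N. Le, T. Ngo Dac and L. H. Pham, *Hopf algebras and multiple zeta values in positive characteristic*, arXiv:2301.05906 (2023).
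10. F. Pellarin, *The analytic theory of vectorial Drinfeld modular forms*, arXiv:1910.12743.
11. S. Shi, *Multiple zeta values over $\mathbb F_q[t]$*, Ph.D. thesis, University of Rochester, 2018.
12. D. S. Thakur, *Shuffle relations for function field multizeta values*, Int. Math. Res. Not. **2010**, no. 11, 1973–1980.
13. H.-C. Tsui, *On $u$-multiple zeta values in positive characteristic*, arXiv:2604.03618 (2026).
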